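\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{KT}{Kesten's Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Gaussian limits for a fixed toral translation]{Gaussian limits for a fixed toral translation\\ and a question of Dolgopyat and Fayad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a translation of a torus and a box, and count how many of the first $N$ points on the orbit of a random point fall in the box. Can the centred count be scaled so as to have a non-degenerate limit law as $N$ runs through all positive integers? Dolgopyat and Fayad observed that in dimension $d\ge2$ this is impossible for almost every torus and translation, and they asked whether it is always impossible. We show that it is not. On every torus of dimension $d\ge2$, and for almost every translation, there is a set of boxes of full Hausdorff dimension for which the central limit theorem holds along the full sequence, with an explicit rate.
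\end{abstract}

\maketitle

\section{Definitions and Statement of Results}

Let $L$ be a lattice in $\R^d$, let $\TT=\R^d/L$, and let $\PP$ be the Haar probability measure on $\TT$. For $u\in(0,\infty)^d$ put $\Omega_u=[0,u_1)\times\dots\times[0,u_d)$. The \emph{discrepancy} of the translation by $\alpha\in\R^d$ relative to this box is the function
\[
D_N(x)=\sum_{n=0}^{N-1}\#\bigl(\Omega_u\cap(x+n\alpha+L)\bigr)-N\,\frac{\vol\Omega_u}{\vol\TT}\qquad(x\in\TT).
\]
When the box embeds in $\TT$, the sum is the number of visits of the orbit to the box. We write $\sigma_N$ for the $L^2(\PP)$ norm of $D_N$, $\Phi$ for the standard normal distribution function, and $\|\cdot\|$ for the distance to the nearest integer.

The basic limit theorem for $D_N$ was found by H.~Kesten \cite{Kesten}.

\begin{KT}
Let $d=1$, $L=\Z$ and $0<u<1$. If $(\alpha,x)$ is uniformly distributed on the unit square, then $D_N(x)/\log N$ converges in distribution to a Cauchy law.
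\end{KT}

Dolgopyat and Fayad \cite{DFboxes} extended this to random boxes in every dimension. In both results $\alpha$ is random. If $\alpha$ is fixed and only $x$ is random, then the law of $D_N$ usually keeps changing with $N$. For $d=1$, for instance, $D_N$ is bounded along the continued fraction denominators of $\alpha$. For $d\ge2$, Dolgopyat and Fayad point out in \cite[\S3.2]{DFsurvey} that if the target is a box or a strictly convex set, then for almost all $\alpha$ and almost all $L$ no normalization $a_N=a_N(\alpha,L)$ gives $D_N/a_N$ a non-trivial limit law. They ask whether the same is true for all $\alpha$ and $L$ \cite[Question 12]{DFsurvey}. We read the question as one about minimal translations, since otherwise $D_N/N$ can converge to a non-constant invariant function. Our main theorem answers it in the negative.

\begin{theorem}\label{main}
Let $d\ge2$ and let $L$ be any lattice in $\R^d$. For almost every $\alpha\in\R^d$, the set of $u$ for which
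\begin{equation}\label{clt}
\lim_{N\to\infty}\PP\{x: D_N(x)\le z\sigma_N\}=\Phi(z)\qquad\text{for all }z\in\R
\end{equation}
has Hausdorff dimension $d$ in every non-empty open subset of $(0,\infty)^d$. Consequently, for each fixed box, the pairs $(\alpha,L)$ for which the translation is minimal and \eqref{clt} holds form a set of full Hausdorff dimension $d^2+d$.
\end{theorem}

Gaussian limits for translations are known in several other senses. Burton and Denker \cite{BD} construct, for any aperiodic system, a function which obeys the central limit theorem. For intervals on the circle, Huveneers \cite{Huv} and Conze and Le Borgne \cite{CL} obtain Gaussian limits along subsequences of $N$. Beck \cite{BeckBook} treats quadratic irrationals with a random time, and Levin \cite{Levin} treats lattices from totally real fields with a random box. In Theorem \ref{main} the box and the translation are both fixed, and no value of $N$ is omitted.

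We deduce Theorem \ref{main} from a quantitative statement, Theorem \ref{quant} below. As in the work of Beck \cite{Beck} and in \cite{DFboxes}, the argument is about small divisors. Let $\Gamma$ be the dual lattice of $L$. For $m\in\Gamma\setminus\{0\}$ define
\[
r(m)=\prod_{i=1}^d\max(1,|m_i|),\qquad X_m=X_m(\alpha)=\frac1{r(m)\|m\cdot\alpha\|},
\]
and let $g(m)$ be the largest integer $a$ with $m\in a\Gamma$. Let $s_i(m)$ be the least integer $j\ge0$ with $|m_i|\le2^j$. We call $s(m)=(s_1(m),\dots,s_d(m))$ the \emph{shape} of $m$, and we write $|s|=s_1+\dots+s_d$, so that
\[
2^{|s(m)|-d}\le r(m)\le2^{|s(m)|}.
\]
We say that $m$ is \emph{exceptional} if
\[
X_m\ge|s(m)|^{d-3/5}.
\]
In Section \ref{sec2} we prove that the exceptional vectors split into two classes, each of which is very lacunary in one coordinate.

\begin{theorem}\label{split}
Let $d\ge2$. For almost every $\alpha$ and all sufficiently large $t_0$, the set $\cE$ of exceptional vectors with $|s(m)|\ge t_0$ has the following properties.
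\begin{itemize}
\item[(i)] Every $m\in\cE$ satisfies $\min_is_i(m)\ge|s(m)|^{1/4}$ and $g(m)\le|s(m)|$.
\item[(ii)] For each $i$, the number of $m\in\cE$ with $s_i(m)\le y$ is $O_\alpha(y^{2/3})$.
\item[(iii)] Every set of pairwise non-parallel elements of $\cE$ can be partitioned into sets $\cE_1$ and $\cE_2$ so that, for $i=1,2$ and distinct $m,m'\in\cE_i$,
\begin{equation}\label{gap}
|s_i(m)-s_i(m')|>\log^3\max(|s(m)|,|s(m')|).
\end{equation}
\end{itemize}
\end{theorem}

When $d=1$ and $L=\Z$, the values of $X_m$ at the continued fraction denominators are comparable to the partial quotients. Theorem \ref{split} thus plays the part of the lemma of Diamond and Vaaler \cite[Lemma 2]{DV}, which says that very large partial quotients occur one at a time. Here the large terms will be removed by the box itself. The Fourier coefficient of $D_N$ at $m$ contains the factors $\sin\pi m_iu_i$, and Theorem \ref{split} lets us choose $u_1$ and $u_2$ so that one of these factors is tiny at each exceptional vector.

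The coefficient also contains the factor $\sin\pi Nm\cdot\alpha$, so a particular $N$ can suppress many of the remaining terms. We therefore need a lower bound for $\sigma_N$ which holds for every large $N$.

\begin{theorem}\label{quant}
Let $d\ge2$. For almost every $\alpha$ and every non-empty open set $V\subset(0,\infty)^d$ there is a probability measure $\mu$ on $V$ with the following properties. For every $\epsilon>0$, each ball of radius $\varrho$ has measure $O_\epsilon(\varrho^{d-\epsilon})$. For $\mu$-almost every $u$, every $\epsilon>0$ and all sufficiently large $N$,
\begin{equation}\label{variance}
\sigma_N\ge(\log N)^{d-1/2-\epsilon}
\end{equation}
and
\begin{equation}\label{rate}
\sup_{z\in\R}\bigl|\PP\{x:D_N(x)\le z\sigma_N\}-\Phi(z)\bigr|\ll(\log N)^{-1/(1200d)}.
\end{equation}
The implied constants may depend on $L,\alpha,V$ and $u$.
\end{theorem}

The number $3/5$ in the definition of an exceptional vector has to exceed $1/2$, so that the surviving terms are small compared with \eqref{variance}. It has to be less than $2/3$ for our proof of Theorem \ref{split}.

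Two related problems are not settled here. The first is whether \eqref{clt} holds for some $\alpha$ when both the torus and the box are prescribed, say $L=\Z^d$ and $u=(1/2,\dots,1/2)$. The second is whether a strictly convex set can have a non-trivial limit law along the full sequence.

\section{Proof of Theorem \ref{split}}\label{sec2}

From now on $d\ge2$ and $L$ are fixed, and implied constants may depend on them. The letter $T$ denotes a large power of $2$. Put
\[
\kappa=\frac1{100d},\qquad h=\lceil\log^2T\rceil,\qquad
\cS_T=\{s\in\Z^d:|s|\le T,\ \min_is_i\ge T^\kappa\}.
\]
Thus $h=T^{o(1)}$, while $2^h$ exceeds any fixed power of $T$. Let $B(s)$ be the set of non-zero $m\in\Gamma$ of shape $s$, and put $\rho_i(s)=s_i+|s|$.

Until the proof of Theorem \ref{quant}, probabilities refer to $\alpha$. Fix a cube $Q=[0,2^c)^d$, with $c$ a positive integer, which contains a fundamental domain for $L$. The Haar measure of an $L$-periodic set is comparable to the Lebesgue measure of its intersection with $Q$, so we may use either one in upper bounds.

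For $m\ne0$ the variable $m\cdot\alpha$ is uniformly distributed modulo one. Hence
\begin{equation}\label{tail}
\PP\{X_m\ge Y\}=\min\Bigl(1,\frac2{r(m)Y}\Bigr),\qquad \EE\min(X_m,Y)^2\le\frac{4Y}{r(m)}.
\end{equation}
As in Schmidt \cite{Schmidt}, we also use the fact that $X_m$ and $X_{m'}$ are independent when $m$ and $m'$ are not parallel.

A box with sides $\ell_i$ parallel to the axes contains $O(\prod_i\max(1,\ell_i))$ points of $\Gamma$. It follows that for $A\ge1$
\begin{equation}\label{sums}
\sum_{m\in B(s)}\frac1{r(m)}\ll1,\qquad
\sum_{\substack{m\in B(s)\\ g(m)>A}}\frac1{r(m)}\ll\frac1A+(1+|s|)2^{-\min_is_i}.
\end{equation}
For the second bound, note that the points of $a\Gamma$ contribute $O(\prod_i\max(2^{-s_i},a^{-1}))$, and that there are none unless $a\ll2^{\max_i s_i}$. This contribution is $O(a^{-d})$ when $a\le2^{\min_i s_i}$, and it is $O(a^{-1}2^{-\min_i s_i})$ otherwise.

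Since $T$ runs over powers of $2$, events of probability $O(T^{-\epsilon})$ almost surely occur for only finitely many $T$. In particular, non-negative variables with expectation $O(T^\beta)$ are almost surely at most $T^{\beta+\epsilon}$ for all large $T$. We use these forms of the Borel--Cantelli lemma without further comment.

Define
\begin{align*}
\cD_K&=\{\alpha:X_m\le K(1+|s(m)|)^{d+1}\text{ for all }m\ne0\},\\
\cA(s,Y)&=\{\alpha:X_m\ge Y\text{ for some }m\in B(s)\}.
\end{align*}
By \eqref{tail} and \eqref{sums} the complement of $\cD_K$ has probability $O(1/K)$. It is therefore enough to prove almost sure statements on $\cD_K$ for each fixed $K$, and we assume that $T$ is large in terms of $K$.

Pairwise independence is not sufficient for our purposes. The next three lemmas give upper bounds for several events $\cA(s,Y)$ at once. The first uses a transference argument of the kind found in Cassels and Swinnerton-Dyer \cite{CSD}.

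\begin{lemma}\label{count}
If $\alpha\in\cD_K$ and $s\in\cS_T$, then there are $O(2^h)$ pairs $(m,p)\in\Gamma\times\Z$ with
\[
|m_i|\le2^{s_i}\quad(1\le i\le d),\qquad|m\cdot\alpha-p|\le2^{h+1-|s|}.
\]
\end{lemma}

\begin{proof}
Put $M_i=2^{s_i}$ and $\delta=2^{h+1-|s|}$. Choose an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and with $\widehat\phi$ supported in $(-1,1)$. By Poisson summation the number of pairs is at most
\[
\sum_{m,p}\phi\Bigl(\frac{m\cdot\alpha-p}\delta\Bigr)\prod_i\phi\Bigl(\frac{m_i}{M_i}\Bigr)
=2^{h+1}\vol\TT\sum_{n\in\Z}\sum_{k\in L}\widehat\phi(\delta n)\prod_i\widehat\phi\bigl(M_i(n\alpha_i+k_i)\bigr).
\]
We show that only $(n,k)=(0,0)$ contributes. All the $M_i$ are large, so $n=0$ forces $k=0$. Otherwise, by symmetry, we may suppose that
\[
1\le n<1/\delta,\qquad|n\alpha_i+k_i|<1/M_i\quad(1\le i\le d).
\]
Choose $\lambda>0$ so that the numbers $\ell_i=\max(1,\lambda M_i)$ have product $n$. Then $\lambda^d2^{|s|}\le n$, so $\lambda<2^{-h/d}$ and $\ell_i/M_i\le2^{-h/d}$.

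The vectors $m\in\Gamma$ with $m\cdot k\equiv0\pmod n$ form a sublattice of index at most $n$. By Minkowski's theorem it contains some $m\ne0$ with $|m_i|\ll\ell_i$ for all $i$. For this vector we have $r(m)\ll n$, $|s(m)|\le T+O(1)$, and
\[
\|m\cdot\alpha\|\le|m\cdot(\alpha+k/n)|\ll n^{-1}2^{-h/d}.
\]
Thus $X_m\gg2^{h/d}$, which contradicts $\alpha\in\cD_K$.
\end{proof}

\begin{lemma}\label{segment}
Let $s\in\cS_T$, and let $J$ be a segment of length $2^{h-\rho_i(s)}$ parallel to the $i$th axis.
\begin{itemize}
\item[(a)] If $J$ meets $\cD_K$ and $Y\ge1$, then $\cA(s,Y)$ occupies a proportion $O(1/Y)$ of $J$.
\item[(b)] Suppose that $\rho_i(s(m'))\le\rho_i(s)-2h$ and $0<Y'\le T^d$. If $X_{m'}\ge Y'$ at one point of $J$, then $X_{m'}\ge Y'/2$ on all of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), fix $\alpha^0\in J\cap\cD_K$. If $m\in B(s)$ and $|m\cdot\alpha-p|\le1/(r(m)Y)$ for some $\alpha\in J$, then
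\[
|m\cdot\alpha^0-p|\le2^{d-|s|}+2^{h-|s|}\le2^{h+1-|s|}.
\]
By Lemma \ref{count} there are $O(2^h)$ such pairs $(m,p)$. Since $|m_i|>2^{s_i-1}$, each accounts for a part of $J$ of length $O(2^{-\rho_i(s)}/Y)$.

For (b), the variation of $m'\cdot\alpha$ on $J$ is at most $2^{-h-|s(m')|}\le1/(r(m')Y')$.
\end{proof}

\begin{lemma}\label{joint}
Fix $i$. Suppose that all the shapes below lie in $\cS_T$ and that $Y,Y',Y''\in[2,T^d]$.
\begin{itemize}
\item[(a)] If $\rho_i(s^{(j+1)})\ge\rho_i(s^{(j)})+2h$ for $1\le j<k$, then
\[
\PP\Bigl(\cD_K\cap\bigcap_{j=1}^k\cA(s^{(j)},Y)\Bigr)\ll_kY^{-k}.
\]
\item[(b)] Let $F(Y',Y'')$ be the event that $X_{m'}\ge Y'$ and $X_{m''}\ge Y''$ for some non-parallel $m'\in B(s')$ and $m''\in B(s'')$. If $\rho_i(s)\ge\max(\rho_i(s'),\rho_i(s''))+2h$, then
\[
\PP\bigl(\cD_K\cap\cA(s,Y)\cap F(Y',Y'')\bigr)\ll(YY'Y'')^{-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
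We work on the segments across $Q$ parallel to the $i$th axis, and then apply Fubini's theorem. Call a dyadic subsegment \emph{relevant} if it meets the event to be estimated.

In (a), say that a dyadic segment has generation $j$ if its length is $2^{h-\rho_i(s^{(j)})}$. A relevant segment of generation $j+1$ lies in a relevant segment of generation $j$, and by Lemma \ref{segment}(b) it also lies in $\cA(s^{(j)},Y/2)$. By Lemma \ref{segment}(a), the total length of the relevant segments is therefore multiplied by $O(1/Y)$ from each generation to the next. A last application of Lemma \ref{segment}(a), in generation $k$, gives the result.

In (b), the relevant segments of length $2^{h-\rho_i(s)}$ lie in $F(Y'/2,Y''/2)$. This event has probability $O(1/(Y'Y''))$ by pairwise independence, and Lemma \ref{segment}(a) supplies the factor $1/Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
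Put $w(s)=|s|^{-d+3/5}$ for $s\ne0$. The expected number of exceptional vectors of shape $s$ is $O(w(s))$.

Consider the shapes with $t\le|s|<2t$. Those with $\min_is_i<|s|^{1/4}$ have total weight $O(t^{3/5-3/4})$. Among the others, the expected number of exceptional $m$ with $g(m)>|s(m)|$ is $O(t^{3/5-1})$, by \eqref{sums}. Summing over dyadic $t$ proves (i). For $y\ge1$ we have
\begin{equation}\label{slice}
\sum_{s:\,s_i=y}w(s)\ll y^{-2/5}.
\end{equation}
So the expected number of exceptional $m$ with $1\le s_i(m)\le T$ is $O(T^{3/5})$, which proves (ii).

For (iii), say that $s,s'\in\cS_T$ are \emph{tied} in a linear form $f$ if $|f(s)-f(s')|\le\log^3T$. We use the four forms $s_1,s_2,\rho_1,\rho_2$, any two of which are linearly independent. Put
\[
\Sigma_T=\log^6T\sum_{s\in\cS_T}w(s)(s_1s_2)^{-2/5}.
\]
The shapes with $t\le|s|<2t$ contribute $O(t^{-1/5})$ to the sum, so $\Sigma_T\ll T^{-\kappa/6}$. We rule out two configurations.

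\emph{A double tie.} This consists of two non-parallel exceptional vectors whose shapes $s,s'\in\cS_T$ are tied in two of the four forms. Given $s$, there are $O(t^{d-2}\log^6T)$ such shapes $s'$ with $|s'|\le t$, and all of them satisfy $|s'|\gg\max(s_1,s_2)$. Their total weight is $O(\max(s_1,s_2)^{-7/5}\log^6T)$. By pairwise independence, a double tie has probability $O(\Sigma_T)$.

\emph{A chain.} This consists of three pairwise non-parallel exceptional vectors with shapes $s,s',s''\in\cS_T$, where $s,s'$ are tied in the form $s_1$ and $s,s''$ are tied in the form $s_2$. Suppose that the chain contains no double tie. Then for $i=1$ or $i=2$ no pair of its shapes is tied in $\rho_i$, since otherwise three pairs would share ties in four different forms. For this $i$, one of the shapes has $\rho_i$ larger than the other two by at least $\log^3T\ge2h$. By Lemma \ref{joint}(b), the probability that $\alpha\in\cD_K$ and that these shapes carry such a chain is $O(w(s)w(s')w(s''))$. By \eqref{slice}, the sum over all choices of shapes is $O(\Sigma_T)$.

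Thus almost surely neither configuration occurs for any large $T$. Now take a set of pairwise non-parallel elements of $\cE$, and say that two distinct members \emph{clash in coordinate} $i$ if \eqref{gap} fails. If $m,m'$ clash and $|s(m')|\ge|s(m)|$, then by (i)
\[
|s(m)|\ge|s(m')|^{1/4}-\log^3|s(m')|\ge|s(m')|^{1/5}.
\]
Suppose that $m$ clashes with $m'$ in coordinate $1$ and with $m''$ in coordinate $2$. Let $\tau$ be the largest of $|s(m)|,|s(m')|,|s(m'')|$, and let $T$ be the least power of $2$ with $T\ge\tau$. By the last inequality and (i), all coordinates of the three shapes are at least $\tau^{1/100}\ge T^\kappa$. We therefore have a double tie if $m'=m''$, and a chain otherwise. Both are impossible when $t_0$ is large.

So no member clashes in both coordinates. Let $\cE_1$ consist of the members with no clash in coordinate $1$, and let $\cE_2$ consist of the rest.
\end{proof}

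\section{Proofs of Theorems \ref{main} and \ref{quant}}

The Gaussian law will come from the following bound for martingales.

\begin{theorem}[Heyde and Brown \cite{HB}]\label{heyde}
Let $\xi_1,\dots,\xi_n$ be real martingale differences with finite fourth moments, and suppose that $v^2=\sum_j\EE\xi_j^2$ with $v>0$. Then, with an absolute implied constant,
\[
\sup_z\Bigl|\PP\Bigl\{\sum_j\xi_j\le zv\Bigr\}-\Phi(z)\Bigr|
\ll v^{-4/5}\Bigl(\sum_j\EE\xi_j^4+\EE\Bigl(\sum_j\xi_j^2-v^2\Bigr)^2\Bigr)^{1/5}.
\]
\end{theorem}

Write $e(y)=e^{2\pi iy}$. In $L^2(\TT)$ we have $D_N(x)=\sum_{m\ne0}c_me(m\cdot x)$, where
\[
|c_m|=\frac1{\vol\TT}\Bigl|\frac{\sin\pi Nm\cdot\alpha}{\sin\pi m\cdot\alpha}\Bigr|\prod_{i=1}^d\Bigl|\frac{\sin\pi m_iu_i}{\pi m_i}\Bigr|
\]
and a factor with $m_i=0$ is read as $u_i$. With constants depending on $u$, this gives
\begin{equation}\label{upper}
|c_m|\ll\min\bigl(X_m,N/r(m)\bigr),
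\end{equation}
and also
\begin{equation}\label{size}
|c_m|\asymp X_m\|Nm\cdot\alpha\|\prod_{i=1}^d\|m_iu_i\|\qquad\text{if }\min_i|m_i|\ge1.
\end{equation}
To each large $N$ we attach the power $T$ of $2$ for which
\begin{equation}\label{range}
T/4<\log_2N\le T/2.
\end{equation}
The frequencies which matter at time $N$ are those in the symmetric set
\[
\cM_T=\{m\in\Gamma:s(m)\in\cS_T,\ X_m\ge T^{d-1-\kappa}\}.
\]
In what follows, a \emph{line} means a line through the origin.

\begin{lemma}\label{structure}
For almost every $\alpha$ and all large $T$ the following hold.
\begin{itemize}
\item[(a)] Every $m\in\cM_T$ satisfies $g(m)\le T^2$ and $|s(m)|\ge T^{1/4}$.
\item[(b)] Distinct $m,m'\in\cM_T$ satisfy $|m_1-m_1'|\ge2^{-h}|m_1|$.
\item[(c)] For each $i$ and $y$, the set $\{m\in\cM_T:s_i(m)=y\}$ is covered by at most $T^{3/100}$ lines.
\item[(d)] For every $u$ and every $N$ satisfying \eqref{range},
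\[
\sum_{m\notin\cM_T}|c_m|^2\ll_uT^{2d-1-\kappa/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=T^{d-1-\kappa}$.

(a) By \eqref{tail} and \eqref{sums}, the expected number of $m\in\cM_T$ with $g(m)>T^2$ is $O(T^{\kappa-1})$. The second assertion holds on $\cD_K$, because $(d-1-\kappa)/(d+1)>1/4$.

(b) For parallel vectors, (a) gives $|m_1-m_1'|\ge|m_1|/g(m)\ge T^{-2}|m_1|$. For a fixed $m$ with $s(m)\in\cS_T$, the sum of $1/r(m')$ over the $m'$ with $|s(m')|\le T$ and $|m_1-m_1'|<2^{-h}|m_1|$ is
\[
\ll T^{d-1}(2^{-h}+|m_1|^{-1})\ll T^{d-1}2^{-h}.
\]
By pairwise independence, the expected number of non-parallel pairs which violate (b) is $O(T^{2d}2^{-h})$.

(c) Call $s\in\cS_T$ \emph{occupied} if $\alpha\in\cA(s,Y)$, and put $k=4/\kappa$. Fix $i,j$ and $y$. Count the $k$-element sets of occupied shapes with $s_i=y$ whose values of $\rho_j$ are at least $2h$ apart. By Lemma \ref{joint}(a), the integral of this count over $\cD_K$ is
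\[
\ll(T^{d-1}/Y)^k=T^{\kappa k}.
\]
There are $O(T)$ triples $(i,j,y)$, so almost surely all these counts are at most $T^{\kappa k+2}$ for large $T$.

If $\rho_j$ takes $n$ values on the occupied shapes with $s_i=y$, then we can select at least $n/(2h)$ of these values which are at least $2h$ apart. Hence $n\ll hT^{\kappa+2/k}$, and so $n\le T^{2\kappa}$. The forms $\rho_1,\dots,\rho_d$ determine $s$, so there are at most $T^{2d\kappa}$ occupied shapes with $s_i=y$.

The expected number of non-parallel pairs in $\cM_T$ with equal shapes is $O(T^dY^{-2})=O(T^{2\kappa})$. Almost surely there are at most $T^{3\kappa}$ such pairs, and then the elements of $\cM_T$ of any one shape lie on at most $T^{2\kappa}$ lines. Since $(2d+2)\kappa\le3/100$, this proves (c).

(d) We use \eqref{upper} and \eqref{tail} in three ranges. For $|s(m)|>T$ we have
\[
\EE\sum_{|s(m)|>T}\min\bigl(X_m,2^{T/2}/r(m)\bigr)^2\ll\sum_{|s|>T}2^{T/2-|s|}\ll1.
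\]
The vectors with $|s(m)|\le T$ and $X_m<Y$ are covered by
\[
\EE\sum_{|s(m)|\le T}\min(X_m,Y)^2\ll T^dY=T^{2d-1-\kappa}.
\]
There remain the $O(T^{d-1+\kappa})$ shapes with $|s|\le T$ which are not in $\cS_T$. Outside an event of probability $O(T^{-\kappa})$, all vectors of these shapes have $X_m\le T^{d-1+2\kappa}$. The sum of $\min(X_m,T^{d-1+2\kappa})^2$ over them has expectation $O(T^{2d-2+3\kappa})$. These three estimates give (d).
\end{proof}

The next lemma provides many frequencies which a given $N$ does not suppress. We choose them so that $m$ is determined by the earlier binary digits of $\alpha_1$, while $Nm\cdot\alpha$ depends on later ones. They are also chosen so that only the first $o(T)$ binary digits of $N$ matter, which permits a union bound over $N$.

\begin{lemma}\label{witness}
There is an absolute constant $c_0>0$ with the following property. Let $0<\eta\le\kappa/3$. For almost every $\alpha$ and all large $T$ there are $O(T^\eta)$ sets $\cW_b\subset\cM_T$ such that
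\begin{itemize}
\item[(a)] each $\cW_b$ consists of at most $T$ pairwise non-parallel vectors, all with $X_m\ge T^{d-1-3\eta}$, and
\item[(b)] for each $N$ satisfying \eqref{range}, some $\cW_b$ contains at least $c_0T$ vectors with $\|Nm\cdot\alpha\|\ge1/7$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W=\lfloor T^{1-\eta}\rfloor$ and $Y=T^{d-1-3\eta}$. Let $b$ run over the multiples of $W$ in $[T/5,T/2]$. Let $y$ run over the multiples of $20$ in $[T/40,T/20]$, and let $n\asymp T$ be their number. Define $C_{b,y}$ to be the set of $m\in\Gamma$ with positive coordinates and
\[
g(m)=1,\qquad s_1(m)=y,\qquad\min_is_i(m)\ge\frac T{40d},\qquad b<|s(m)|\le b+W.
\]
For fixed $b$, the vectors in $\bigcup_yC_{b,y}$ are pairwise non-parallel.

The number of shapes which occur in $C_{b,y}$ is $\gg T^{d-2}W$. In each of them a positive proportion of the vectors with positive coordinates have $g(m)=1$. Indeed, the proportion in $p\Gamma$ is $p^{-d}+o(1)$ for each fixed prime $p$, we have $\sum_pp^{-2}<1/2$, and large values of $g(m)$ are controlled by \eqref{sums}. Hence the number of $m\in C_{b,y}$ with $X_m\ge4Y$ has expectation
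\[
\gg T^{d-2}W/Y\gg T^{2\eta}.
\]
It is a sum of pairwise independent indicators, so by Chebyshev's inequality it vanishes with probability $O(T^{-2\eta})$. By Markov's inequality, the probability that for some $b$ it vanishes for more than $n/2$ values of $y$ is $O(T^{-\eta})$. Almost surely this does not happen for large $T$.

Now let $\alpha$ be uniform in $Q$, and let $\alpha^{[j]}$ be obtained by rounding $\alpha_1$ down to a multiple of $2^{-j}$. Fix $b$ and an ordering of $\Gamma$. Call $y$ \emph{filled} if some $m\in C_{b,y}$ satisfies
\[
X_m\bigl(\alpha^{[y+b+W+h]}\bigr)\ge2Y,
\]
and in that case let $m^{(y)}$ be the first such vector. The rounding changes $m\cdot\alpha$ by at most $2^{-h}/r(m)$. Thus $y$ is filled whenever some $m\in C_{b,y}$ has $X_m(\alpha)\ge4Y$, and for every filled $y$ we have $X_{m^{(y)}}(\alpha)\ge Y$. Let $\cW_b$ be the set of the $m^{(y)}$. This gives (a), and almost surely at least $n/2$ values of $y$ are filled when $T$ is large.

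Let $N'$ be a multiple of $2^b$ in $[2^{b+2W},2^{b+3W})$, and put $\nu=\lfloor\log_2N'\rfloor$. Call $y$ \emph{active} if it is filled and
\[
\bigl\|N'm^{(y)}\cdot\alpha^{[y+\nu+10]}\bigr\|\ge1/5.
\]
The left side differs from $\|N'm^{(y)}\cdot\alpha\|$ by at most $2^{-9}$.

Let $\cF_y$ be the $\sigma$-algebra generated by $\alpha^{[y+\nu-10]}$. Since $\nu-10\ge b+W+h$, both the event that $y$ is filled and the vector $m^{(y)}$ are $\cF_y$-measurable. The event that $y$ is active is $\cF_{y+20}$-measurable. Given $\cF_y$, and for $y$ filled, the number $N'm^{(y)}\cdot\alpha$ is uniform on an interval of length at least $2^9$. So a filled $y$ is active with conditional probability at least $0.49$.

Apply the Azuma--Hoeffding inequality to the differences
\[
\mathbf 1\{y\text{ active}\}-\PP(y\text{ active}\mid\cF_y).
\]
Their sum is at least $-n/10$ outside an event of probability $e^{-n/200}$. There are at most $T2^{3W}=e^{o(T)}$ pairs $(b,N')$. Therefore almost surely, for large $T$, every pair has at least $0.49n/2-n/10\ge n/8$ active values of $y$.

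Given $N$ satisfying \eqref{range}, choose $b$ with $b+2W\le\log_2N<b+3W$, and put $N'=2^b\lfloor N/2^b\rfloor$. For $m\in\cW_b$ we have
\[
\|(N-N')m\cdot\alpha\|\le\frac{2^b}{r(m)Y}\le\frac{2^d}Y.
\]
Hence $\|Nm^{(y)}\cdot\alpha\|\ge1/7$ for each active $y$, which proves (b).
\end{proof}

The sides $u_1$ and $u_2$ will be taken from Cantor sets of a type studied by Erd\H{o}s and Taylor \cite{ET}. We need one property of the natural measure in addition to its dimension.

\begin{lemma}\label{cantor}
Let $I$ be a closed interval of length $2\delta_0\le1/2$, and put $q_0=1$. Let $(q_j,\delta_j)_{j\ge1}$ be a finite or infinite sequence of pairs of positive reals with
\[
\delta_j\le1/4,\qquad q_j\delta_{j-1}\ge4q_{j-1}.
\]
If it is infinite, suppose that $\log(1/\delta_j)=o(\log(q_j/q_{j-1}))$. If it ends at the index $j\ge0$, put $q_{j+1}=\infty$. Then there is a probability measure $\lambda$ on $I$ such that
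\begin{itemize}
\item[(a)] $\|q_ju\|\le\delta_j$ for all $j\ge1$ and all $u$ in the support of $\lambda$,
\item[(b)] $\lambda(J)\ll_\epsilon|J|^{1-\epsilon}$ for all intervals $J$ and all $0<\epsilon<1$, and
\item[(c)] $\lambda\{u:\|qu\|\le\delta\}\ll\delta$, with an absolute constant, whenever $q_j/\delta_j\le q\le\delta q_{j+1}$ for some $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The only interval of level $0$ is $I$. The intervals of level $j\ge1$ are those of the form $[(a-\delta_j)/q_j,(a+\delta_j)/q_j]$, with $a\in\Z$, which lie in an interval of level $j-1$. An interval $J$ of level $j-1$ has at least $q_j|J|-2\ge q_j|J|/2$ children, and we divide its mass equally among them. If there is a last level, we spread the mass uniformly on each of its intervals. This defines $\lambda$ and gives (a).

Part (b) is clear for a finite sequence. In general an interval of level $j+1$ has mass at most $(q_{j+1}\delta_0\cdots\delta_j)^{-1}$. If $1/q_{j+1}\le|J|<1/q_j$, then $J$ meets $O(q_{j+1}|J|)$ of these intervals, so
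\[
\lambda(J)\ll|J|/(\delta_0\cdots\delta_j)=|J|\,q_j^{o(1)}.
\]
This proves (b).

For (c), let $J$ have level $j$, so that $q|J|\ge2$. The set in question meets $J$ in $O(q|J|)$ intervals of length at most $2\delta/q$. This is enough if $j$ is the last level. Otherwise each of these intervals meets $O(\delta q_{j+1}/q)$ children of $J$, so together they meet a proportion $O(\delta)$ of the children.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $\alpha$ in some $\cD_K$ for which the conclusions of Theorem \ref{split} and Lemma \ref{structure} hold, and for which that of Lemma \ref{witness} holds for all rational $\eta$. From here on, implied constants may depend on $\alpha$, $V$, $u$ and $\eta$.

\smallskip
\emph{Construction of $\mu$.} Choose short closed intervals with $I_1\times\dots\times I_d\subset V$, and take $t_0$ large. On each line which meets $\cE$ choose one element of $\cE$, and partition these representatives into $\cE_1$ and $\cE_2$ by Theorem \ref{split}(iii). For $m\in\cE_i$ put
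\[
q(m)=|m_i|/g(m),\qquad\delta(m)=2^{-\log^2|s(m)|}.
\]
By Theorem \ref{split}(i),
\begin{equation}\label{qsize}
\log_2q(m)=s_i(m)+O(\log|s(m)|),\qquad|s(m)|\le s_i(m)^4.
\end{equation}
List $\cE_i$ in increasing order of $s_i(m)$. By \eqref{gap} and \eqref{qsize}, the pairs $(q(m),\delta(m))$ satisfy the hypotheses of Lemma \ref{cantor} for the interval $I_i$, once $t_0$ is large enough. Let $\lambda_1,\lambda_2$ be the resulting measures. For $i\ge3$ let $\lambda_i$ be normalized Lebesgue measure on $I_i$. Put $\mu=\lambda_1\times\dots\times\lambda_d$. The bound for the measure of a ball follows from Lemma \ref{cantor}(b).

\smallskip
\emph{The variance.} Fix a rational $\eta\in(0,\kappa/3]$, put $\delta=T^{-2\eta}$, and consider one of the sets $\cW_b$ of Lemma \ref{witness}.

For $m\in\cW_b$ and $i\in\{1,2\}$, Lemma \ref{cantor}(c) applies to $\lambda_i$ with $q=|m_i|$, unless
\[
\delta q(m^*)<|m_i|<q(m^*)/\delta(m^*)\qquad\text{for some }m^*\in\cE_i.
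\]
In that case \eqref{qsize} gives $s_i(m^*)\le2T$ and $|s_i(m)-s_i(m^*)|\ll\log^2T$. By Theorem \ref{split}(ii) and Lemma \ref{structure}(c), this happens for only
\[
O(T^{2/3+3/100}\log^2T)=o(T)
\]
elements of $\cW_b$. Each of the other elements satisfies
\[
\mu\{u:\min_i\|m_iu_i\|\le\delta\}\ll T^{-2\eta}.
\]
By Markov's inequality, outside a set of $u$ of $\mu$-measure $O(T^{-\eta})$, every $\cW_b$ contains at most $c_0T/2$ vectors with $\min_i\|m_iu_i\|\le\delta$. For $\mu$-almost every $u$ this holds for all large $T$. Lemma \ref{witness}(b) and \eqref{size} then give
\[
\sigma_N^2=\sum_m|c_m|^2\gg T\bigl(T^{d-1-3\eta}\delta^d\bigr)^2=T^{2d-1-(4d+6)\eta}
\]
for every $N$ satisfying \eqref{range}. Letting $\eta$ tend to $0$ proves \eqref{variance}.

For the rest of the proof we fix such a $u$ in the support of $\mu$. For large $N$ we then have
\begin{equation}\label{sigma}
\sigma_N\ge T^{d-1/2-\kappa/8}.
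\end{equation}

\smallskip
\emph{The contribution of one line.} We claim that every line $\ell$ satisfies
\begin{equation}\label{line}
\sum_{m\in\ell\cap\cM_T}|c_m|\ll T^{d-3/5}\log^2T.
\end{equation}
Suppose that the sum is not empty, and let $m^0$ generate $\ell\cap\Gamma$. By Lemma \ref{structure}(a), the vectors in the sum have the form $\pm am^0$ with $1\le a\le T^2$. It follows that $|s(m^0)|\ge T^{1/5}\ge t_0$ and that $\min_i|m_i^0|\ge1$.

Suppose first that $\ell$ meets $\cE$, and let $m^*\in\cE_i$ be its representative. Then $q(m^*)=|m_i^0|$ and $|s(m^*)|\ge T^{1/5}$. By Lemma \ref{cantor}(a),
\[
\|am_i^0u_i\|\le T^2\,2^{-(\log^2T)/25}\qquad(1\le a\le T^2).
\]
Since $X_m\ll T^{d+1}$ on $\cM_T$, \eqref{size} shows that the sum in \eqref{line} is $O(1)$.

Suppose next that $\ell$ does not meet $\cE$. Then $X_{am^0}\le Z$ for $1\le a\le2T^2$, where $Z=(2T)^{d-3/5}$. Put $\theta=m^0\cdot\alpha$, and let $A\le T^2$ be a power of $2$. As $r(am^0)=a^dr(m^0)$, we have
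\[
\|a\theta\|\ge\gamma:=\frac1{(2A)^dr(m^0)Z}\qquad(1\le a\le2A).
\]
So the points $a\theta$ with $A\le a<2A$ lie at distance at least $\gamma$ from $0$ and from each other, modulo one. Therefore
\[
\sum_{A\le a<2A}X_{am^0}\le\frac1{A^dr(m^0)}\sum_{j=1}^A\frac2{j\gamma}\ll Z\log(2A).
\]
Summing over $A$ and using \eqref{upper} proves \eqref{line}.

\smallskip
\emph{Blocks.} We now use the method of separated blocks and martingale approximation, which is standard for lacunary series (see Philipp and Stout \cite{PS}). Put $R=\lceil T^\kappa\rceil$. Cut the non-negative integers into consecutive runs of $3h$ integers, and sort the runs into $R$ classes according to their position modulo $R$. For one of the classes, the $m\in\cM_T$ with $s_1(m)$ in that class contribute at most $\sigma_N^2/R$ to $\sum|c_m|^2$. Delete this class.

The remaining integers up to $T$ form at most $T$ blocks $[a_j,b_j]$, each containing at most $3hR$ integers, with $a_{j+1}-b_j>3h$. Define the real functions
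\[
\Delta_j(x)=\sum_{\substack{m\in\cM_T\\ a_j\le s_1(m)\le b_j}}c_me(m\cdot x).
\]
By Lemma \ref{structure}(d) and \eqref{sigma},
\begin{equation}\label{approx}
\Bigl\|D_N-\sum_j\Delta_j\Bigr\|_{L^2}\ll\sigma_NT^{-\kappa/8}.
\end{equation}
By Lemma \ref{structure}(c) and \eqref{line}, the sum of the absolute values of the coefficients of $\Delta_j$ is $O(hR\,T^{3/100}T^{d-3/5}\log^2T)$. For large $T$ this is at most $H:=T^{d-14/25}$, and by \eqref{sigma}
\begin{equation}\label{small}
H/\sigma_N\le T^{-1/20}.
\end{equation}

Every non-zero frequency of $\Delta_j^2$ is a difference of two distinct frequencies of $\Delta_j$. By Lemma \ref{structure}(b), the absolute value of its first coordinate lies in $[2^{a_j-1-h},2^{b_j+1}]$. These ranges are disjoint for different $j$. Hence the functions $\Delta_j^2-\int\Delta_j^2$ are pairwise orthogonal, and
\begin{equation}\label{fourth}
\int\Bigl(\sum_j\Delta_j^2-\sum_j\int\Delta_j^2\Bigr)^2\le\sum_j\int\Delta_j^4\le H^2\sigma_N^2.
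\end{equation}

\smallskip
\emph{The martingale.} Let $x$ have law $\PP$, let $\omega$ be independent of $x$ and uniform on $[0,1)$, and evaluate all functions at $x+(\omega,0,\dots,0)$. This point again has law $\PP$. Let $\cG_0$ be generated by $x$, and for $j\ge1$ let $\cG_j$ be generated by $x$ and the first $b_j+h$ binary digits of $\omega$. Put
\[
\xi_j=\EE(\Delta_j\mid\cG_j)-\EE(\Delta_j\mid\cG_{j-1}).
\]
The frequencies of $\Delta_j$ satisfy $|m_1|\le2^{b_j}$, so $|\Delta_j-\EE(\Delta_j\mid\cG_j)|\ll H2^{-h}$. They also satisfy $|m_1|>2^{a_j-1}$ and $|m_1|>2^{T^\kappa-1}$, and integration over $\omega$ gives $|\EE(\Delta_j\mid\cG_{j-1})|\ll H2^{-h}$. Thus $|\xi_j-\Delta_j|$ is uniformly smaller than any fixed negative power of $T$.

Let $S=\sum_j\xi_j$ and $v=\|S\|_{L^2}$. It follows that \eqref{approx} holds with $S$ in place of $\sum_j\Delta_j$, so that $v\sim\sigma_N$. It also follows from \eqref{fourth} that
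\[
\sum_j\EE\xi_j^4+\EE\Bigl(\sum_j\xi_j^2-v^2\Bigr)^2\ll H^2\sigma_N^2.
\]
By Theorem \ref{heyde} and \eqref{small}, the distribution function of $S/v$ is within $O(T^{-1/50})$ of $\Phi$.

Finally, $\|D_N/\sigma_N-S/v\|_{L^2}\ll T^{-\kappa/8}$. By Chebyshev's inequality these two variables differ by more than $T^{-\kappa/12}$ with probability $O(T^{-\kappa/12})$. Since $\Phi$ is Lipschitz, the distribution function of $D_N/\sigma_N$ is within $O(T^{-\kappa/12})$ of $\Phi$. This is \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{quant}, the set of $u\in V$ which satisfy \eqref{clt} has full $\mu$-measure. The mass distribution principle shows that it has Hausdorff dimension $d$.

For the second assertion fix a box $\Omega$ and write $L=A\Z^d$ with $A\in\mathrm{GL}_d(\R)$. Every pair $(\alpha,A)$ is uniquely of the form $(G\alpha',GA')$, where $G$ is a positive diagonal matrix and the rows of $A'$ are unit vectors. This identifies the space of pairs smoothly with the product of $(0,\infty)^d$ and the $d^2$-dimensional manifold of pairs $(\alpha',A')$.

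The discrepancy for $(\alpha,A,\Omega)$ has the same law as that for $(\alpha',A',G^{-1}\Omega)$, and minimality does not depend on $G$. So for every $A'$ and almost every $\alpha'$, the fibre over $(\alpha',A')$ of the set in question has Hausdorff dimension $d$. By the slicing inequality \cite[Theorem 7.7]{Mattila}, a set whose fibres have dimension $d$ over a subset of $\R^n$ of positive outer measure has dimension at least $n+d$. Taking $n=d^2$ completes the proof.
\end{proof}

\end{document}
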